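\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal rate of $\Gamma$-convergence of $BMO$-type seminorms]{The optimal rate of $\Gamma$-convergence of $BMO$-type seminorms to the total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $BMO$-type seminorms of Ambrosio, Bourgain, Brezis, and Figalli at scale $\e$ are known to $\Gamma$-converge to one quarter of the total variation. We prove that they do so at the rate $\e^{2/3}$, with no regularity assumption on the functions involved, and that this exponent is optimal in every dimension. The lower bound is obtained by packing cubes along the integral curves of a calibration.
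\end{abstract}

\maketitle

\section{Introduction}

The total variation of a function can be recovered from its mean oscillation on small cubes. Building on work of Bourgain, Brezis, and Mironescu~\cite{BBM}, Ambrosio, Bourgain, Brezis, and Figalli~\cite{ABBF} considered, for $f\in L^1_\loc(\R^n)$ and $\e>0$, the seminorms
\[
\K_\e(f):=\sup_{\Hcal}\ \e^{n-1}\sum_{P\in\Hcal}\Osc(f,P),\qquad \Osc(f,P):=\fint_P\Big|f(x)-\fint_Pf\Big|\dd x,
\]
where $\Hcal$ runs over all families of disjoint, arbitrarily oriented open cubes of side $\e$. On $SBV$ these converge pointwise to $\frac14|D^af|(\R^n)+\frac12|D^jf|(\R^n)$, while a Cantor part can destroy the limit~\cite{FMS,DPFP}. Answering a question from~\cite{ABBF}, Arroyo-Rabasa, Bonicatto, and Del Nin~\cite{ABD} proved that, in the $L^1_\loc$ topology,
\begin{equation}\label{eq:ABD}
\Gamma\text{-}\lim_{\e\to0}\K_\e=\V,\qquad \V(f):=\tfrac14|Df|(\R^n).
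\end{equation}
Lahti and Nguyen~\cite{LN} then computed the $\Gamma$-limit on open sets for all the $L^p_\loc$ topologies. Guarino Lo Bianco and Schiattarella~\cite{GS} treated anisotropic and higher order variants and the associated denoising problems. More recently, Dominguez and Milman~\cite{DoMi} described $\Gamma$-limits through variational $K$-functionals, with $\K_\e$ among their examples. To our knowledge, no rate of convergence in \eqref{eq:ABD} was known.

Our main result replaces the two asymptotic inequalities behind \eqref{eq:ABD} by estimates that hold for each fixed $\e$. Throughout, $c$ and $C$ are positive constants depending only on $n\ge1$, and $\|\cdot\|_1$ is the norm of $L^1(\R^n)$.

\begin{theorem}[Quantitative $\Gamma$-convergence]\label{thm:main}
Let $0<\e\le\delta$ and $f\in L^1_\loc(\R^n)$.
\begin{enumerate}[\rm(i)]
\item If $\K_\e(f)<\infty$, there is $g\in L^1_\loc(\R^n)$ with
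\[
\|f-g\|_1\le C\delta\,\K_\e(f),\qquad \V(g)\le\Big(1+C\frac{\e^2}{\delta^2}\Big)\K_\e(f).
\]
\item If $\V(f)<\infty$, there is $g\in L^1_\loc(\R^n)$ with
\[
\|f-g\|_1\le C\delta\,\V(f),\qquad \K_\e(g)\le\Big(1+C\frac{\e^2}{\delta^2}\Big)\V(f).
\]
\end{enumerate}
\end{theorem}

For $\delta=\e^{2/3}$ all the errors have order $\e^{2/3}$. With this choice, (ii) gives a recovery family, and (i) gives the $\Gamma$-liminf inequality by lower semicontinuity of $\V$. Thus Theorem~\ref{thm:main} contains \eqref{eq:ABD}.

A standard way of measuring $\Gamma$-convergence is through the Moreau--Yosida transforms (see~\cite[Ch.~9]{DM})
\[
\mathsf F^\lambda(f):=\inf\big\{\mathsf F(g)+\lambda\|f-g\|_1: g\in L^1_\loc(\R^n)\big\},\qquad\lambda>0.
\]
In these terms we determine the rate exactly.

\begin{theorem}[Optimal rate]\label{thm:rate}
If $\lambda\e\le1$, then on all of $L^1_\loc(\R^n)$
\begin{equation}\label{eq:rate}
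\big(1+C(\lambda\e)^{2/3}\big)^{-1}\,\V^\lambda\le\K_\e^\lambda\le\big(1+C(\lambda\e)^{2/3}\big)\V^\lambda.
\end{equation}
Conversely, if $\lambda\ge C$ and $\lambda\e\le c$, the function $f=\1_{B_1}$ satisfies
\begin{equation}\label{eq:sharp}
\K_\e^\lambda(f)\ge\big(1+c(\lambda\e)^{2/3}\big)\V(f)\ge\big(1+c(\lambda\e)^{2/3}\big)\V^\lambda(f).
\end{equation}
\end{theorem}

\begin{remark}
If $\mathsf G\ge0$ is $\lambda$-Lipschitz for $\|\cdot\|_1$, then $\inf(\mathsf F+\mathsf G)=\inf(\mathsf F^\lambda+\mathsf G)$. Hence $\inf(\K_\e+\mathsf G)$ and $\inf(\V+\mathsf G)$ agree up to the factor in \eqref{eq:rate}.

The error $\e^2/\delta^2$ in Theorem~\ref{thm:main}{\rm(ii)} is also optimal. Let $f=\1_{B_1}$ and $\e\le\delta\le c\e^{2/3}$, and apply \eqref{eq:sharp} with $\lambda$ a small multiple of $\e^2/\delta^3$. It follows that $\K_\e(g)\ge(1+c\e^2/\delta^2)\V(f)$ whenever $\|f-g\|_1\le\delta\V(f)$.
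\end{remark}

\subsection*{Comments on the proof}
The difficulty lies in Theorem~\ref{thm:main}(i) for $n\ge2$. A cube detects the full constant $\frac14$ only if one of its edges is parallel to the gradient, and cubes with different orientations do not fit together. Freezing the orientation on blocks of side $\delta$ wastes a fraction $\e/\delta$ of the volume, which leads only to the rate $\e^{1/2}$.

We take the orientation from the dual field $z$ of a regularized version of the problem defining $\V^\lambda(f)$. This field has $|z|\le1$ and bounded divergence, and it comes from a foliation of $\R^{n+1}$ by hypersurfaces of bounded mean curvature. Away from a small set, it is Lipschitz along the leaves in an averaged sense, and $\frac12$-H\"older across them. We therefore mollify it at scale $\e^{2/3}$ and stack cubes in curved tubes of width about $\e^{1/3}$ around its integral curves. The volume lost between tubes and the squared misalignment inside them then both have order $\e^{2/3}$. The tubes are made thinner near points where the leaves are not flat. A simple bound on the size of that region suffices, so the singularities of minimal hypersurfaces impose no restriction on $n$.

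Several ingredients come from elsewhere. The piecewise constant approximation is that of~\cite{ABD}. The monotonicity of $\K_\e$ under convolution appears in~\cite{FMS2}, and its use for \eqref{eq:ABD} is due to Nguyen (see~\cite{ABD,LN}). Passing to graphs in $\R^{n+1}$ is the elliptic regularization of~\cite{ES}. Neighbouring level sets of total variation minimizers are compared by elliptic estimates in~\cite{CCN}. Partitions by balls of random radius are borrowed from~\cite{CKR}.

\subsection*{Concluding remarks}
Error bounds based on mollification and duality are familiar for grid discretizations of the total variation~\cite{WL,CC}, and the exponent $\frac23$ occurs in~\cite{CC} for a finite difference scheme. In that setting the better rates usually assume a Lipschitz dual field, which need not exist~\cite{BK}. Here all the regularity needed is proved.

The optimality in Theorem~\ref{thm:rate} comes from the upper bound. We do not know whether Theorem~\ref{thm:main}(i), taken alone, is sharp for $n\ge2$. For $n=1$ it holds with no loss in the energy, by~\cite{ABD}.

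\section{Notation and preliminaries}

Let $Q:=(-\frac12,\frac12)^n$, so that every $\e$-cube has the form $x+\e RQ$ with $R\in O(n)$. We write $p=(p_1,p')\in\R\times\R^{n-1}$, and $[\,\cdot\,]_{\alpha,B}$ for the $\alpha$-H\"older seminorm on $B$. Numbered constants are dimensional and keep their value. If $w_o$ and $w_e$ are the odd and even parts of $w\in L^1(Q)$, pairing $y$ with $-y$ gives
\begin{equation}\label{eq:parity}
\int_Q|w|=\int_Q\max\{|w_o|,|w_e|\}.
\end{equation}

\subsection{Mollification}
The seminorm $\K_\e$ is invariant under isometries. By Jensen's inequality, it does not increase under averaging over translations or rotations. We use the probability kernels $\rho_\tau:=\tau^{-n}\rho(\cdot/\tau)$, where $\rho(x)$ is a multiple of $\exp(-\sqrt{1+|x|^2})$. They satisfy
\begin{equation}\label{eq:kernel}
\rho_\tau(x+y)\le e^{|y|/\tau}\rho_\tau(x),\qquad|\nabla^k\rho_\tau|\le C\tau^{-k}\rho_\tau\quad(k\le3).
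\end{equation}
If $|Df|(\R^n)<\infty$, then $f$ differs by a constant from a function in $L^{n/(n-1)}$, see~\cite[Thm.~3.47]{AFP}. In that case $f*\rho_\tau$ is well defined and $\|f-f*\rho_\tau\|_1\le C\tau|Df|(\R^n)$.

\begin{lemma}[{\cite[Lemmas 9--11]{ABD}}]\label{lem:ABD}
Let $f_0$ be obtained by averaging $f\in L^1_\loc(\R^n)$ on each cell of the grid $\frac\e2\mathbb Z^n$. Then $\V(f_0)\le n\K_\e(f)$ and $\|f-f_0\|_1\le(1+2^n)\e\K_\e(f)$.
\end{lemma}

In particular, Theorem~\ref{thm:main}(i) holds for $n=1$ with $g=f_0$.

\begin{lemma}\label{lem:moll}
Let $\K_\e(f)<\infty$, $\tau\ge\e$ and $v:=f*\rho_\tau$. Then $\K_\e(v)\le\K_\e(f)$ and $\|f-v\|_1\le C\tau\K_\e(f)$. Moreover, there is $M\ge0$ with $\|M\|_1\le C\K_\e(f)$ and
\[
|\nabla^kv(y)|\le C\tau^{1-k}M(x)\qquad\text{for }|y-x|\le\sqrt n\,\e,\quad k=1,2,3.
\]
\end{lemma}

\begin{proof}
Write $f=f_0+(f-f_0)$, set $M:=(|Df_0|+\tau^{-1}|f-f_0|)*\rho_\tau$, and use Lemma~\ref{lem:ABD} and \eqref{eq:kernel}.
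\end{proof}

\subsection{Oscillation of linear functions}
Set $\psi(p):=\int_Q|p\cdot y|\dd y$.

\begin{lemma}\label{lem:linear}
We have $\psi(p)\le\frac14|p|$, and there is $C_0$ such that
\[
|Y\cdot p|\le4\big(|Y|^2+C_0|Y'|^2\big)^{1/2}\psi(p)\qquad\text{for all }Y,p\in\R^n.
\]
\end{lemma}

\begin{proof}
The first bound is known (cf.~\cite[Lemma 3.1]{FMS}). Indeed, the law of $p\cdot y$ is symmetric and unimodal, hence a mixture of uniform laws on intervals $[-s,s]$. Thus $\psi(p)=\frac12\mathbb Es$, while $\frac13\mathbb Es^2=\frac1{12}|p|^2$.

Next, for $p_1\neq0$, the integral $\int_{-1/2}^{1/2}|p_1t+b|\dd t$ equals $\frac14|p_1|+b^2/|p_1|$ if $|b|\le\frac12|p_1|$, and $|b|$ otherwise. So $4\psi(p)>|p_1|$ whenever $p'\ne0$, and $4\psi(p)=|p_1|+|p'|^2/(3|p_1|)$ when $\sqrt n|p'|\le|p_1|$. By homogeneity and compactness, $(4\psi(p))^2\ge p_1^2+c|p'|^2$ for all $p$. The Cauchy--Schwarz inequality concludes the proof.
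\end{proof}

\subsection{Structure of the paper}
Section~\ref{sec:packing} constructs the families of cubes, and Section~\ref{sec:reg} studies the calibration. They are combined in Section~\ref{sec:lower} to prove Theorem~\ref{thm:main}(i). Section~\ref{sec:upper} proves Theorem~\ref{thm:main}(ii) and \eqref{eq:rate}, and Section~\ref{sec:sharp} proves \eqref{eq:sharp}.

\section{Packing cubes along a vector field}\label{sec:packing}

We pack cubes in tubes of variable width $\ell$ around the integral curves of a field $Y$. Put $c_0:=(1+C_0)^{-1/2}$.

\begin{proposition}\label{prop:packing}
There is $c_1>0$ with the following property. Let $\ell:\R^n\to(0,\infty)$ be bounded and $1$-Lipschitz, let $Y\in C^1(\R^n;\R^n)$, and assume
\begin{equation}\label{eq:hyp}
\e\le c_1\ell,\qquad\ell\,|\nabla Y|\le c_1\qquad\text{on }\R^n.
\end{equation}
Then there are Borel maps $\theta_i:\R^n\to[0,1]$ and $R_i:\R^n\to O(n)$, $i\in\mathbb N$, such that:
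\begin{enumerate}[\rm(a)]
\item $1-C\e/\ell\le\sum_i\theta_i\le1$;
\item for every $v\in L^1_\loc(\R^n)$,
\[
\K_\e(v)\ge\frac1\e\sum_i\int_{\R^n}\theta_i(x)\,\Osc\big(v,x+\e R_i(x)Q\big)\dd x;
\]
\item if $\theta_i(x)>0$ and $|Y(x)|\ge c_0$, then $R_i(x)e_1=Y(x^*)/|Y(x^*)|$ for some $x^*$ with $|x^*-x|\le\ell(x)$ and $(x^*-x)\cdot Y(x^*)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Vitali's lemma there are points $x_i$ and radii $r_i:=\ell(x_i)/20$ such that the balls $B_{r_i}(x_i)$ cover $\R^n$ and the balls $B_{r_i/5}(x_i)$ are disjoint. On $B_{10r_i}(x_i)$ we have $10r_i\le\ell\le30r_i$. Hence these larger balls have bounded overlap, and $Y$ oscillates by at most $2c_1$ on each of them.

\smallskip
\emph{Step 1. One tube.} Fix $i$, write $r=r_i$, and let $c_1$ be small. We choose a unit speed curve $\gamma:(-4r,4r)\to\R^n$ with $\gamma(0)=x_i$. If $|Y(x_i)|\le c_0/2$, then $|Y|<c_0$ on $B_{10r}(x_i)$, and $\gamma$ is any segment. Otherwise $|Y|\ge c_0/4$ there, and $\gamma$ is the integral curve of $Y/|Y|$. In both cases $|\gamma''|\le Cc_1/r$.

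Complete $\gamma'$ to an orthonormal frame $R(s)=(\gamma',\nu_2,\dots,\nu_n)$ by solving $\nu_j'=-b_j\gamma'$, where $b_j:=\gamma''\cdot\nu_j$. For $(s,y)\in\R\times\R^{n-1}$ with $|(s,y)|<4r$, set
\[
\Phi(s,y):=\gamma(s)+\sum_{j=2}^ny_j\nu_j(s),\qquad\sigma(s,y):=\int_0^s(1-b(t)\cdot y)\dd t.
\]
Then $D\Phi=R(s)\,\mathrm{diag}(1-b\cdot y,1,\dots,1)$ is within $Cc_1$ of $R(0)$. So $\Phi$ is a $2$-bi-Lipschitz diffeomorphism whose image contains $B_{2r}(x_i)$. For $x=\Phi(s,y)\in B_{2r}(x_i)$ put $R_i(x):=R(s)$, and let $R_i$ be the identity elsewhere. As $\theta_i$ will vanish outside $B_{2r}(x_i)$, (c) holds with $x^*:=\gamma(s)$.

Let $\e_i:=(1+C_1\e/r)\e$, and let $\omega_i$ be uniformly distributed in $Q$. Let $Z_i$ be the set of those $x=\Phi(s,y)\in B_{2r}(x_i)$ for which $(\sigma(s,y),y)\in\e_i(\mathbb Z^n+\omega_i)$. The map $x\mapsto(\sigma,y)$ is injective with Jacobian of modulus one. Hence, for Borel $h\ge0$,
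\begin{equation}\label{eq:intensity}
\mathbb E\sum_{x\in Z_i}h(x)=\e_i^{-n}\int_{B_{2r}(x_i)}h.
\end{equation}

We claim that the cubes $x+\e R_i(x)Q$, $x\in Z_i$, are disjoint if $C_1$ is large. Suppose that the cubes at $x=\Phi(s,y)$ and $\tilde x=\Phi(\tilde s,\tilde y)\neq x$ meet. Then $|s-\tilde s|+|y-\tilde y|\le C\e$ and $|R(s)-R(\tilde s)|\le C\e/r$. Consequently every component of $R(s)^T(\tilde x-x)$ has modulus at most $\e+C\e^2/r$. On the other hand,
\[
R(s)^T(\tilde x-x)=\big(\sigma(\tilde s,y)-\sigma(s,y),\ \tilde y-y\big)+O(\e^2/r).
\]
The vector in parentheses has a component of modulus at least $\e_i$: the first one if $\tilde y=y$, and another one otherwise. The constants here do not depend on $C_1$, and the claim follows.

\smallskip
\emph{Step 2. Gluing.} Take $t_i$ uniformly distributed in $[r_i,2r_i]$, with all the $t_i$ and $\omega_i$ independent. The sets $U_i:=B_{t_i}(x_i)\setminus\bigcup_{j<i}B_{t_j}(x_j)$ partition $\R^n$. Keep the cube at $x\in Z_i$ only if $B_{\sqrt n\e}(x)\subset U_i$. The cubes kept are pairwise disjoint. Taking expectations and using \eqref{eq:intensity}, we get (b) with
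\[
\theta_i(x):=(\e/\e_i)^n\,\mathbb P\big(B_{\sqrt n\e}(x)\subset U_i\big).
\]
The ball $B_{\sqrt n\e}(x)$ lies in a single $U_i$ unless it meets some sphere $\partial B_{t_j}(x_j)$. This is possible for at most $C$ indices $j$, and for each of them it has probability at most $C\e/\ell(x)$. This proves (a).
\end{proof}

Given $Y$ and $\ell$ as above, we measure the misalignment of the cubes by
\begin{equation}\label{eq:m}
m(x):=\sup_k\big(|Y(x)|^2+C_0|Y(x+k)-Y(x)|^2-1\big)_+,
\end{equation}
where $k$ ranges over the vectors with $|k|\le\ell(x)$ and $k\cdot Y(x+k)=0$.

\begin{lemma}\label{lem:test}
There is $C_2$ with the following property. Let $Y,\ell$ be as in Proposition~\ref{prop:packing}, and let $f,v,\tau$ be as in Lemma~\ref{lem:moll}. If $a$ is continuous and $m+C_2\e/\ell\le a\le1$, then
\[
\int_{\R^n}(1-a)\,|Y\cdot\nabla v|\le4\Big(1+C\frac{\e^2}{\tau^2}\Big)\K_\e(f).
\]
\end{lemma}

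\begin{proof}
By \eqref{eq:parity} and Taylor's formula, in which the second order term is even,
\[
\e^{-1}\Osc(v,x+\e R_iQ)\ge\psi(R_i^T\nabla v(x))-C\e^2\tau^{-2}M(x).
\]
Let $\theta_i(x)>0$, and let $Y^\perp$ be the component of $Y(x)$ orthogonal to $R_i(x)e_1$. Then $|Y(x)|^2+C_0|Y^\perp|^2\le1+m(x)$. This is clear if $|Y(x)|<c_0$. Otherwise it follows from (c), which gives $|Y^\perp|\le|Y(x)-Y(x^*)|$. By Lemma~\ref{lem:linear}, $4\psi(R_i^T\nabla v)\ge(1-m)|Y\cdot\nabla v|$ at $x$. Now apply (a), (b) and $\K_\e(v)\le\K_\e(f)$.
\end{proof}

\section{Regularity of the calibration}\label{sec:reg}

Let $\T=\R^n/T\mathbb Z^n$ with $T\ge10$. Functions on $\T$ are identified with periodic functions on $\R^n$. Given $g\in C^\infty(\T)$ and $\kappa>0$, set
\begin{equation}\label{eq:z}
z:=\frac{\nabla g}{\sqrt{\kappa^2+|\nabla g|^2}},\qquad\mu:=\sqrt{\kappa^2+|\nabla g|^2}\dd x\quad\text{on }\T.
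\end{equation}
The constants below do not depend on $g$, $\kappa$ or $T$.

\begin{proposition}\label{prop:reg}
Assume $|\dive z|\le1$. Then there are a $1$-Lipschitz function $d:\T\to(0,1]$ and a Borel function $A:\T\to[1,\infty)$ such that:
\begin{enumerate}[\rm(a)]
\item $\mu(\{d<r\})\le Cr\,\mu(\T)$ for all $r>0$;
\item $\int_\T A^{7/3}d^{-5/6}\dd\mu\le C\mu(\T)$;
\item $|z(x)-z(x_0)|^2\le C|x-x_0|/d(x_0)$ for all $x,x_0\in\R^n$;
\item there is $c_2\in(0,\frac12)$ such that, if $d_0:=d(x_0)$ and $|x-x_0|,|k|\le c_2d_0$, then
\[
|z(x+k)-z(x)|^2\le C\Big(\frac{|k|}{d_0}\Big)^{\frac{12}7}\min\Big\{1,\ A(x_0)^2\Big(\frac{|k|^2}{d_0^2}+\frac{|x-x_0|}{d_0}\Big)^{\frac17}\Big\}+C\frac{|k\cdot z(x)|}{d_0}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $X=(x,x_{n+1})\in\R^{n+1}$ let $\Psi(X):=g(x)-\kappa x_{n+1}$ and $N:=\nabla\Psi/|\nabla\Psi|$. The unit field $N$ depends only on $x$, its first $n$ components form $z$, and $|\dive N|\le1$. We call the level sets of $\Psi$ \emph{leaves}. For a small $\eta=\eta(n)$, fixed in Step 2, let $d(x)$ be the largest $r\le1$ such that $N$ oscillates by at most $\eta$ on $B_r(x)$. This function is positive and $1$-Lipschitz.

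\smallskip
\emph{Step 1. Proof of {\rm(a)}.} Each set $E=\{\Psi<t\}$ has outer normal $N$. By the divergence theorem,
\[
\mathrm{Per}(E;B)\le\mathrm{Per}(F;B)+|E\triangle F|\qquad\text{for every ball $B$ and every $F$ with }E\triangle F\Subset B.
\]
For such sets, the regularity theorem of De Giorgi and Tamanini~\cite[Thm.~26.3]{Maggi} gives $\eta_0=\eta_0(n,\eta)>0$ such that, for $X\in\partial E$ and $|e|=1$,
\begin{equation}\label{eq:epsreg}
r+r^{-n}\int_{\partial E\cap B_r(X)}|N-e|^2\dd\Hcal^n\le\eta_0\quad\Longrightarrow\quad|N(X)-e|\le\frac\eta2.
\end{equation}

Let $N_r:=N*\rho_r$. Suppose that $r\le\eta_1$ and $1-|N_r(\bar x)|\le\eta_1$, and put $e:=N_r(\bar x)/|N_r(\bar x)|$. Then $(|N-e|^2*\rho_r)(\bar x)\le2\eta_1$, so $\fint_{B_{3r}(\bar x)}|N-e|\le C\sqrt{\eta_1}$. Take any $X$ with $x\in B_r(\bar x)$, and let $E:=\{\Psi<\Psi(X)\}$. Let $\chi$ be a cutoff between $B_r(X)$ and $B_{2r}(X)$. Then
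\[
\frac12\int_{\partial E}\chi|N-e|^2=\int_{\partial E}\chi(N-e)\cdot N=\int_E\dive\big(\chi(N-e)\big)\le Cr^n(\sqrt{\eta_1}+r).
\]
If $\eta_1$ is small, \eqref{eq:epsreg} applies at all these points $X$, and so $d(\bar x)\ge r$.

Therefore $\{d<r\}\subset\{1-|N_r|>\eta_1\}$ for $r\le\eta_1$. We have $1-|N_r|\le(N-N_r)\cdot N$ and $N\mu=(\nabla g,-\kappa)\dd x$, and $N-N_r$ has zero mean on $\T$. Hence
\[
\eta_1\,\mu(\{d<r\})\le\int_\T(z-z*\rho_r)\cdot\nabla g=\int_\T(g*\rho_r-g)\dive z\le Cr\int_\T|\nabla g|.
\]
This proves (a), which is trivial for $r>\eta_1$.

\smallskip
\emph{Step 2. Local graphs and proof of {\rm(c)}.} Fix $x_0$, and let $X_0:=(x_0,g(x_0)/\kappa)$, a point of the leaf $\Sigma:=\{\Psi=0\}$. Translate $X_0$ to the origin, dilate by $1/d(x_0)$, and rotate so that $N(0)=e_{n+1}$. Call the new coordinates $(\zeta,t)\in\R^n\times\R$. On the unit ball we have $|N-e_{n+1}|\le\eta$ and $|\dive N|\le1$, and $\Psi$ increases strictly in $t$.

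In the cylinder $\{|\zeta|,|t|<\frac12\}$, each leaf meeting $B_{1/8}$ is thus the graph of a smooth function $\phi$ on $\{|\zeta|<\frac12\}$, with
\[
|\nabla\phi|\le2\eta,\qquad\Big|\dive\frac{\nabla\phi}{\sqrt{1+|\nabla\phi|^2}}\Big|\le1.
\]
In nondivergence form, the coefficients of this operator are within $C\eta^2$ of the identity. Set $q:=7n$ and $\alpha:=1-n/q=\frac67$. Fix $\eta$ so small that the interior $W^{2,2q}$ estimate for perturbations of the Laplacian applies (see the proof of~\cite[Thm.~9.11]{GT}). Together with Morrey's inequality, it gives
\begin{equation}\label{eq:CZ}
\|\nabla^2\phi\|_{L^{2q}(B_{1/4})}+[\nabla\phi]_{\alpha,B_{1/4}}\le C.
\end{equation}

Let $\phi_0$ describe $\Sigma$, so that $\phi_0(0)=0$. Let $\phi$ describe the leaf through a point $X=(\zeta,\phi(\zeta))$ near the origin. The function $w:=\phi-\phi_0$ does not change sign, and $|w(0)|\le2|X|$. It satisfies $|\dive(b\nabla w)|\le2$ for a uniformly elliptic matrix $b$, which is bounded in $C^{0,\alpha}(B_{1/4})$ by \eqref{eq:CZ}. For $r\le\frac1{32}$, Harnack's inequality~\cite[Thms.~8.17, 8.18]{GT} gives $\sup_{B_{2r}}|w|\le C(|w(0)|+r^2)$. The interior $C^{1,\alpha}$ estimate~\cite[Thm.~8.32]{GT} then yields
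\begin{equation}\label{eq:two}
\sup_{B_r}|\nabla w|+r^\alpha[\nabla w]_{\alpha,B_r}\le Cr\qquad\text{for }|X|^{1/2}\le r\le\tfrac1{32}.
\end{equation}
By \eqref{eq:CZ} and \eqref{eq:two} with $r=|X|^{1/2}$, we get $|N(X)-N(0)|\le C|X|^{1/2}$ for small $|X|$. For the remaining $X$ this is trivial. Scaling back, we obtain (c), with $N$ in place of $z$.

\smallskip
\emph{Step 3. Proof of {\rm(b)}.} Let $\mathrm{II}$ be the second fundamental form of $\Sigma$. In the original coordinates, define
\[
A(x_0):=1+d(x_0)\sup_{0<r<d(x_0)/16}\Big(r^{-n}\int_{\Sigma\cap B_r(X_0)}|\mathrm{II}|^q\dd\Hcal^n\Big)^{1/q}.
\]
We regard $A$ and $d$ also as functions on $\Sigma$, and write $d_0=d(x_0)$. In the chart of Step 2, on $\Sigma\cap B_{1/8}$, the function $A^q$ is bounded by $C$ times the maximal function of $(1+|\nabla^2\phi_0|^q)\1_{B_{1/4}}$. The maximal theorem in $L^2$ and \eqref{eq:CZ} give
\[
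\int_{\Sigma\cap B_{d_0/8}(X_0)}A^{2q}\dd\Hcal^n\le Cd_0^n\le C\Hcal^n\big(\Sigma\cap B_{d_0/40}(X_0)\big).
\]
Cover the compact hypersurface $\Sigma\subset\T\times\R$ by such balls $B_{d_0/8}(X_0)$, with the balls $B_{d_0/40}(X_0)$ disjoint. On each of them $d$ is comparable to $d_0$. Moreover, $\mu$ is $\kappa$ times the projection of the area measure of $\Sigma$. Hence
\[
\int_\T A^{2q}d^{-5/6}\dd\mu\le C\int_\T d^{-5/6}\dd\mu\le C\mu(\T),
\]
where the last inequality follows from (a). Since $2q\ge\frac73$, this proves (b).

\smallskip
\emph{Step 4. Proof of {\rm(d)}.} We return to the chart. Let $X=(\zeta,\phi(\zeta))$ and $k=(\bar k,\hat k)\in\R^n\times\R$ be so small that $r:=|k|+|X|^{1/2}\le\frac1{32}$. Morrey's inequality gives $[\nabla\phi_0]_{\alpha,B_r}\le CA(x_0)r^{1-\alpha}$. Together with \eqref{eq:CZ} and \eqref{eq:two}, this shows that
\[
\omega:=|k|^\alpha[\nabla\phi]_{\alpha,B_r}\le C|k|^\alpha\min\{1,A(x_0)r^{1-\alpha}\}.
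\]
The point $X^*:=(\zeta+\bar k,\phi(\zeta+\bar k))$ lies on the same leaf as $X$. It satisfies $|N(X^*)-N(X)|\le C\omega$ and
\[
|X+k-X^*|\le|\hat k-\nabla\phi(\zeta)\cdot\bar k|+|k|\omega\le2|k\cdot N(X)|+|k|\omega.
\]
We apply (c) for $N$ with base point $X^*$, where $d$ is comparable to $d(x_0)$, and find
\[
|N(X+k)-N(X)|^2\le C\big(\omega^2+|k|^2+|k\cdot N(X)|\big).
\]
Finally, $|k|\le|k|^\alpha\min\{1,A(x_0)r^{1-\alpha}\}$. Returning to the original coordinates, we obtain (d) by taking the point $(x,g(x_0)/\kappa)$ and the vector $(k,0)$.
\end{proof}

\section{The quantitative lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $\lambda\e\le c$, then $\V^\lambda(f)\le\big(1+C(\lambda\e)^{2/3}\big)\K_\e(f)$ for all $f\in L^1_\loc(\R^n)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reductions.} We may assume that $K:=\K_\e(f)$ is finite and, by Lemma~\ref{lem:ABD}, that $n\ge2$. Replacing $f$ by $f(\cdot/s)$, $\e$ by $s\e$ and $\lambda$ by $\lambda/s$ multiplies both sides by $s^{n-1}$. So we may take $\lambda=\frac18$ and $\e$ small. Set
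\[
L:=\e^{1/3},\qquad\tau:=L^2=\e^2/\tau^2,\qquad v:=f*\rho_\tau,\qquad u:=v*\rho_\tau.
\]
By Lemma~\ref{lem:moll}, $\|\nabla u\|_1\le\|\nabla v\|_1\le CK$ and $\|f-u\|_1\le C\tau K$. After subtracting a constant from $f$, we have $u\in L^{n/(n-1)}$.

Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and let $u_S:=\chi(\cdot/S)u$ for large $S$. By H\"older's inequality, $\|\nabla u_S-\nabla u\|_1\to0$ as $S\to\infty$. We regard $u_S$ also as a function on $\T:=\R^n/6S\mathbb Z^n$, and put $\kappa:=1/(S|\T|)$.

\smallskip
\emph{Step 2. The calibration.} We claim that there is $g=g_S\in C^\infty(\T)$ whose field $z$ in \eqref{eq:z} solves
\begin{equation}\label{eq:EL}
\dive z=\frac{g-u_S}{\sqrt{\kappa^2+(g-u_S)^2}}.
\end{equation}
Let $\Lambda:=\sup|\nabla u_S|$. Choose a smooth function $W$, with Hessian bounded and uniformly positive, that equals $\sqrt{\kappa^2+|p|^2}$ for $|p|\le\Lambda+1$. Let $g$ minimize $\int_\T\big(W(\nabla g)+\sqrt{\kappa^2+(g-u_S)^2}\big)$ in $H^1(\T)$. The function $g_h:=g(\cdot+h)+\Lambda|h|$ solves the same Euler--Lagrange equation, with datum $u_S(\cdot+h)+\Lambda|h|\ge u_S$. Testing the difference of the two equations with $(g-g_h)_+$ gives $g\le g_h$. Hence $|\nabla g|\le\Lambda$, so $g$ solves \eqref{eq:EL}, and it is smooth by elliptic regularity.

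In particular $|\dive z|\le1$. Let $\mu$, $d$ and $A$ be as in Section~\ref{sec:reg}.

\smallskip
\emph{Step 3. The width of the tubes.} For a small constant $c_3$, set
\[
Y:=z*\rho_\tau,\qquad\ell:=c_3\Big(\tau+L\big(d^{2/3}-L^{2/3}\big)_+\Big).
\]
Then $\ell$ is bounded and $1$-Lipschitz, and $\e/\ell\le L/c_3$.

Suppose that $d(x)\le L$, so that $\ell(x)=c_3\tau$. By \eqref{eq:kernel}, $\ell|\nabla Y|\le Cc_3$ at $x$. For $|k|\le\ell(x)$, \eqref{eq:kernel} also gives
\[
|Y(x+k)-Y(x)|\le2c_3\int|z(x+w)-Y(x)|\rho_\tau(w)\dd w\le2c_3\big(1-|Y(x)|^2\big)^{1/2}.
\]
Hence the function $m$ of \eqref{eq:m} vanishes at $x$, provided $4c_3^2C_0\le1$.

Suppose instead that $d(x)\ge L$. Then $\ell(x)\le2c_3Ld(x)^{2/3}$, and Proposition~\ref{prop:reg}(c) gives
\begin{equation}\label{eq:var}
\tau|\nabla Y(x)|\le C\int|z(x+w)-Y(x)|\rho_\tau(w)\dd w\le C\big(\tau/d(x)\big)^{1/2}.
\end{equation}
So again $\ell|\nabla Y|\le Cc_3$ at $x$. We now fix $c_3$ so that \eqref{eq:hyp} holds for all small $\e$.

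\smallskip
\emph{Step 4. The loss.} We construct a periodic $\frac14$-Lipschitz function $a$ with
\begin{equation}\label{eq:a}
a_0:=m+C_2\e/\ell\le a\le CL,\qquad\int_\T a\dd\mu\le C\tau\mu(\T).
\end{equation}
Let $d(x)\ge L$, and let $x_0$ satisfy $y:=|x-x_0|\le c_2d_0/2$, where $d_0:=d(x_0)$. Then $d_0$ is comparable to $d(x)$, and $d_0\ge L/2$. Let $k$ be admissible in \eqref{eq:m}, and put $\Delta:=|Y(x+k)-Y(x)|$. We have
\[
|k|/d_0\le CLd_0^{-1/3}\le c_2,\qquad|k|^2/d_0\le C\tau,\qquad\Delta^2\le\int|z(x+w+k)-z(x+w)|^2\rho_\tau(w)\dd w.
\]
The region $|w|>c_2d_0/2$ contributes at most $C\tau^2/d_0^2\le C\tau$ to the integral. On its complement we apply Proposition~\ref{prop:reg}(d) at the point $x+w$. Since $k\cdot Y(x+k)=0$, \eqref{eq:var} gives
\[
\frac1{d_0}\int|k\cdot z(x+w)|\rho_\tau(w)\dd w\le\frac{|k|}{d_0}\Big(\Delta+C\sqrt{\tau/d_0}\Big)\le CLd_0^{-1/3}\Delta+C\tau d_0^{-5/6}.
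\]
We absorb the term containing $\Delta$ by Young's inequality. As $|Y|\le1$, we have $m(x)\le C_0\sup_k\Delta^2$, and therefore
\begin{equation}\label{eq:mbound}
m(x)\le C\tau^{6/7}d_0^{-4/7}\min\Big\{1,\ A(x_0)^2\Big(\frac{y+\tau}{d_0}\Big)^{1/7}\Big\}+C\tau d_0^{-5/6}.
\end{equation}
Taking $x_0=x$ and the first entry of the minimum, we find $m(x)\le CL^{8/7}$. In view of Step 3, there is $C_3$ such that $a_0\le C_3L$ everywhere. Define
\[
a(x_0):=\sup_{x\in\R^n}\big(a_0(x)-\tfrac14|x-x_0|\big).
\]
This function is periodic and $\frac14$-Lipschitz, and $a_0\le a\le C_3L$. Only points with $|x-x_0|\le4C_3L$ matter in the supremum.

Assume that $d_0\ge C_4L$, with $C_4$ large. Then \eqref{eq:mbound} applies to all these points. They also satisfy $d(x)\ge2L$, whence $\e/\ell(x)\le C\tau d_0^{-2/3}$. Using the second entry of the minimum and Young's inequality with exponents $\frac76$ and $7$, we obtain
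\[
a_0(x)\le C\tau^{6/7}A(x_0)^2d_0^{-5/7}(y+\tau)^{1/7}+C\tau d_0^{-5/6}\le\tfrac14y+C\tau A(x_0)^{7/3}d_0^{-5/6}.
\]
Thus $a\le C\tau A^{7/3}d^{-5/6}$ on $\{d\ge C_4L\}$. By Proposition~\ref{prop:reg}(a) and (b),
\[
\int_\T a\dd\mu\le C\tau\mu(\T)+C_3L\,\mu(\{d<C_4L\})\le C\tau\mu(\T).
\]
This proves \eqref{eq:a}.

\smallskip
\emph{Step 5. Conclusion.} For small $\e$ we have $a\le\frac14$. Let $\xi:=(1-a)z$. Since $a$ is $\frac14$-Lipschitz, $|\xi*\rho_\tau-(1-a)Y|\le C\tau$. Lemma~\ref{lem:test} therefore gives, as $S\to\infty$,
\[
\int_\T\xi\cdot\nabla u_S=\int_{\R^n}\xi\cdot\nabla u+o(1)=\int_{\R^n}(\xi*\rho_\tau)\cdot\nabla v+o(1)\le4(1+C\tau)K+o(1).
\]
On the other hand, $z\cdot\nabla g\ge\sqrt{\kappa^2+|\nabla g|^2}-\kappa$, and $(g-u_S)\dive z\ge|g-u_S|-\kappa$ by \eqref{eq:EL}. Using $1-a\ge\frac34$, $|\nabla a|\le\frac14$ and \eqref{eq:a}, we find
\begin{align*}
\int_\T\xi\cdot\nabla u_S&=\int_\T(1-a)z\cdot\nabla g+\int_\T(g-u_S)\big((1-a)\dive z-z\cdot\nabla a\big)\\
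&\ge(1-C\tau)\mu(\T)+\frac12\int_\T|g-u_S|-\frac2S.
\end{align*}
Combining the two estimates,
\[
(1-C\tau)\int_{B_S}|\nabla g_S|+\frac12\int_{B_S}|g_S-u|\le4(1+C\tau)K+o(1).
\]
By compactness in $BV_\loc$, a subsequence of $(g_S)$ converges in $L^1_\loc$ to some $g_\infty$. Lower semicontinuity and $\|f-u\|_1\le C\tau K$ give $\V(g_\infty)+\frac18\|f-g_\infty\|_1\le(1+C\tau)K$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
Let $K:=\K_\e(f)$. We may assume $K>0$, since otherwise $f$ is constant by Lemma~\ref{lem:ABD}. The same lemma gives $\V^\lambda(f)\le C\lambda\e K$ when $\lambda\e\ge c$. We also have $(\lambda\e)^{2/3}\le\lambda\delta+\e^2/\delta^2$. With Proposition~\ref{prop:lower}, this yields
\begin{equation}\label{eq:all}
\V^\lambda(f)\le s_0+\lambda t_0\quad\text{for all }\lambda>0,\qquad s_0:=(1+C\e^2/\delta^2)K,\quad t_0:=C\delta K.
\end{equation}
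Let $\mathcal C\subset[0,\infty)^2$ be the set of pairs $(s,t)$ such that $\V(g)\le s$ and $\|f-g\|_1\le t$ for some $g$. It is nonempty, convex, and stable under increasing either coordinate. If $(s_0,t_0)\notin\overline{\mathcal C}$, there are $b_1,b_2\ge0$ with $\inf_{\mathcal C}(b_1s+b_2t)>b_1s_0+b_2t_0$. This persists if $b_1$ and $b_2$ are slightly increased, which contradicts \eqref{eq:all} with $\lambda=b_2/b_1$. So $(s_0,t_0)\in\overline{\mathcal C}$, and (i) follows after enlarging $C$.
\end{proof}

\section{The quantitative upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Let $g:=f*\rho_\delta$, $M:=|Df|*\rho_\delta$ and $\beta:=\e/\delta\le1$. Then $\|f-g\|_1\le C\delta\V(f)$ and $|\nabla g|\le M$. Fix a cube $P=x+\e RQ$. By \eqref{eq:kernel}, on $P$ the function $M$ is comparable to $M(x)$, and
\[
|\nabla^2g|\le C\delta^{-1}M(x),\qquad|\nabla^3g|+|\nabla^2M|\le C\delta^{-2}M(x).
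\]
In particular $M(x)\le(1+C\beta^2)\fint_PM$. Let $\nu$ be a unit vector parallel to $R^T\nabla g(x)$. By Taylor's formula, the odd and even parts of $w(y):=g(x+\e Ry)-\fint_Pg$ satisfy
\[
|w_o(y)|\le\e M(x)\big(|\nu\cdot y|+C\beta^2\big),\qquad|w_e(y)|\le C\e\beta M(x).
\]
The set $\{y\in Q:|\nu\cdot y|\le C\beta\}$ has measure $O(\beta)$. Hence \eqref{eq:parity} and Lemma~\ref{lem:linear} give
\[
\Osc(g,P)\le\e M(x)\big(\psi(\nu)+C\beta^2\big)\le\big(\tfrac14+C\beta^2\big)\e^{1-n}\int_PM.
\]
Summing over disjoint cubes and using $\int M=|Df|(\R^n)$ completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate}]
Take $\delta:=\e^{2/3}\lambda^{-1/3}\ge\e$, so that $\lambda\delta=\e^2/\delta^2=(\lambda\e)^{2/3}$. For any $h\in L^1_\loc(\R^n)$, Theorem~\ref{thm:main}(i) gives
\[
\V^\lambda(f)\le\V^\lambda(h)+\lambda\|f-h\|_1\le\big(1+C(\lambda\e)^{2/3}\big)\K_\e(h)+\lambda\|f-h\|_1.
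\]
Taking the infimum over $h$ proves the first inequality. The second follows in the same way from Theorem~\ref{thm:main}(ii).
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

A steep transition has more mean oscillation than its total variation predicts. We detect the excess by testing on each cube with a sign function that changes sign slightly off centre.

\begin{proof}[Proof of \eqref{eq:sharp}]
Let $f=\1_{B_1}$ and $\sigma_n:=\Hcal^{n-1}(\partial B_1)=4\V(f)$. Let $\lambda$ be large and $\lambda\e$ small. It suffices to bound $\K_\e(h)+\lambda\|f-h\|_1$ from below for those $h$ for which it is at most $2\V(f)$.

\smallskip
\emph{Step 1. Reduction to one variable.} Average $h$ over $O(n)$, and then apply Lemma~\ref{lem:moll} with $\tau=\e$. We obtain a smooth function $v(x)=U(|x|)$ and a majorant $M$ with
\[
\K_\e(v)\le\K_\e(h),\qquad\|f-v\|_1\le\|f-h\|_1+C\e,\qquad\|M\|_1\le C.
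\]
Apply Proposition~\ref{prop:packing} with $\ell\equiv\e^{1/3}$ and a fixed smooth, compactly supported field $Y$ equal to $x/|x|$ for $\frac14\le|x|\le3$. Let $\frac12\le|x|\le2$ and $\theta_i(x)>0$. By Proposition~\ref{prop:packing}(c), the unit vector $\nu:=R_i(x)^Tx/|x|$ has $|\nu'|\le C\e^{1/3}$ and $1-\nu_1\le C\e^{2/3}$. So, for $y\in Q$,
\[
|x+\e R_iy|=|x|+\e y_1+\e\nu'\cdot y'+O(\e^{5/3}).
\]
Since $|U'|+\e|U''|\le CM(x)$ within distance $\sqrt n\e$ of $|x|$, it follows that
\[
v(x+\e R_iy)=U(|x|+\e y_1)+\e U'(|x|+\e y_1)\,\nu'\cdot y'+O(\e^{5/3}M(x)).
\]
Let $I_r:=(r-\frac\e2,r+\frac\e2)$. Averaging in $y'$ gives
\[
\Osc(v,x+\e R_iQ)\ge\Osc(U,I_{|x|})-C\e^{5/3}M(x).
\]
We also have $\Osc(U,I_{|x|})\le C\e M(x)$. Fix $\chi\in C_c^\infty((\frac12,2);[0,1])$ with $\chi(1)=1$, and put $w(r):=\sigma_nr^{n-1}\chi(r)$. Parts (a) and (b) of Proposition~\ref{prop:packing} yield
\begin{equation}\label{eq:1d}
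\K_\e(h)\ge\frac1\e\int w(r)\Osc(U,I_r)\dd r-C\e^{2/3}.
\end{equation}

\smallskip
\emph{Step 2. The test function.} From now on $y$ ranges over $(-\frac12,\frac12)$. For $|t|<\frac12$, the function $G_t(y):=\frac12-2ty-|y-t|$ vanishes at $y=\pm\frac12$ and has derivative $\sgn(t-y)-2t$. Therefore
\[
\Osc(U,I_r)\ge\int\Big(U(r+\e y)-\fint_{I_r}U\Big)\sgn(t-y)\dd y=-\e\int U'(r+\e y)G_t(y)\dd y.
\]
Fix $\xi\in C_c^\infty((-1,1);[-1,1])$ with $\xi(s)=-s$ for $|s|\le\frac12$. Let $\delta\le1$ be such that $\beta:=\e/\delta\le\frac14$, and choose $t=t(r):=\beta\,\xi((r-1)/\delta)$. Then \eqref{eq:1d} gives
\begin{equation}\label{eq:Z}
\K_\e(h)\ge\int UZ'\dd s-C\e^{2/3},\qquad Z(s):=\int w(s-\e y)\,G_{t(s-\e y)}(y)\dd y,
\end{equation}
and $Z$ is supported in $[\frac14,3]$. Write
\[
G_t(y)=G_0(y)+t(\sgn y-2y)+E_t(y),
\]
and let $Z=Z_0+Z_1+Z_2$ be the corresponding decomposition.

Since $\int G_0=\frac14$, we have $Z_0(1)=\frac14\sigma_n+O(\e)$ and $|Z_0'|\le C$.

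The function $\sgn y-2y$ has integral $0$ and first moment $\frac1{12}$. Moreover, $(wt)'(1)=-\sigma_n\beta/\delta$ and $|(wt)''|\le C\beta/\delta^2$. Hence $Z_1(1)=\frac1{12}\sigma_n\beta^2+O(\beta^3)$ and $|Z_1'|\le C\beta^2/\delta$.

Finally, $E_t(y)$ vanishes for $|y|\ge|t|$, with $|E_t|\le2|t|$ and $|\partial_tE_t|\le2$. As $|t|\le\beta$ and $|t'|\le C\beta/\delta$, we get $|Z_2'|\le C\beta^2/\delta$. Also $Z_2(1)=0$, because $t(1-\e y)=\beta^2y$.

\smallskip
\emph{Step 3. Conclusion.} We have $\int UZ'=Z(1)+\int(U-\1_{(0,1)})Z'$. By \eqref{eq:Z} and the estimates of Step 2, there is $C_5$ such that
\[
\K_\e(h)\ge\frac{\sigma_n}4+\frac{\sigma_n}{12}\beta^2-C(\beta^3+\e^{2/3})-C_5\Big(1+\frac{\beta^2}\delta\Big)\big(\|f-h\|_1+C\e\big).
\]
Let $\lambda\ge2C_5$, and choose $\delta$ so that $C_5\beta^2/\delta=\lambda/2$. This means $\beta^3=\lambda\e/(2C_5)$, and the choice is admissible when $\lambda\e$ is small. Then
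\[
\K_\e(h)+\lambda\|f-h\|_1\ge\frac{\sigma_n}4+\Big(\frac{\sigma_n}{12}-C\beta-C\lambda^{-2/3}\Big)\beta^2.
\]
For $\lambda$ large and $\lambda\e$ small, the right-hand side is at least $(1+c(\lambda\e)^{2/3})\V(f)$. Since $\V^\lambda\le\V$, this proves \eqref{eq:sharp} and completes the proof of Theorem~\ref{thm:rate}.
\end{proof}

\end{document}
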